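# A necessary and sufficient T1 theorem for compactness of bi-parameter Calderón–Zygmund operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stockdale and Waters characterized the simultaneous compactness of a bi-parameter Calderón–Zygmund operator $T$ and its partial transpose $T_t$. We characterize the compactness of $T$ alone. Their hypothesis $T_t1,T_t^t1\in\mathrm{CMO}$ is not necessary, and we replace it by a strictly weaker condition on rectangles which is. Equivalently, $T$ is compact if and only if $T1,T^t1\in\mathrm{CMO}$ and a single testing condition on indicators of product sets holds. The main ingredient is a new inequality for the mixed paraproduct.

## 1. Introduction

### Setting

All pairings are bilinear. Fix $0<\delta\le1$. Let $\mathcal Z_i$ be the space of $\delta$-Calderón–Zygmund operators on $\mathbb R^{n_i}$, normed by the $L^2$ operator norm plus the best constant in the size and Hölder estimates of the kernel.

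Following Journé [J], $T$ is a *bi-parameter singular integral operator* (SIO) if there is a $\mathcal Z_2$-valued $\delta$-Calderón–Zygmund kernel $\mathsf K_1$ with
$$\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle=\iint f_1(y)g_1(x)\langle \mathsf K_1(x,y)f_2,g_2\rangle\,dx\,dy$$
for test functions such that $f_1,g_1$ have disjoint supports, and if there is a $\mathcal Z_1$-valued kernel $\mathsf K_2$ with the symmetric property. The partial transpose is defined by
$$\langle T_t(g_1\otimes f_2),f_1\otimes g_2\rangle=\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle .$$
As in [SW], a *bi-parameter CZO* is a bi-parameter SIO such that $T$ and $T_t$ are bounded on $L^2=L^2(\mathbb R^{n_1}\times\mathbb R^{n_2})$. BMO is the Chang–Fefferman product space, and CMO is the closure of $C_0$ in it.

Let $Q_0=[0,1)^n$. We identify a cube $Q=x_Q+\ell(Q)Q_0$ with the point $(x_Q,\ell(Q))$ of the upper half-space, write $d$ for the hyperbolic distance, and put
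$$U_Qf=|Q|^{-1/2}f\big((\cdot-x_Q)/\ell(Q)\big).$$
A *rectangle* is a product $R=I\times J$ of cubes $I\subset\mathbb R^{n_1}$ and $J\subset\mathbb R^{n_2}$. We write $R\to\infty$ if
$$|x_I|+|x_J|+|\log\ell(I)|+|\log\ell(J)|\to\infty,$$
and define $Q\to\infty$ likewise.

### Previous results

In one parameter, compact CZOs were characterized by Villarroya [V]; see also Mitkovski and Stockdale [MS]. In two parameters, Cao, Yabuta and Yang [CYY] gave sufficient conditions, which were extended to multilinear operators and mixed norms in [CY, CDLSY]. The strongest linear result known to us is due to Stockdale and Waters [SW].

To state it, let $\chi$ be an admissible smooth mother wavelet and $\chi_Q=U_Q\chi$. We will use only that the $\chi_Q$ span a dense subspace of $L^2(\mathbb R^n)$. The following conditions are required for every $r>0$.

* **(WC)** *Product weak compactness.* As $I\times J\to\infty$, we have $\langle T(\chi_I\otimes\chi_J),\chi_{I'}\otimes\chi_{J'}\rangle\to0$, uniformly for $d(I,I'),d(J,J')<r$.
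* **(MC)** *Mixed weak compactness/CMO.* Each $\langle T(1\otimes\chi_J),\cdot\otimes\chi_{J'}\rangle$ lies in $\mathrm{CMO}(\mathbb R^{n_1})$, and its BMO norm tends to $0$ as $J\to\infty$, uniformly for $d(J,J')<r$. The same holds with the variables interchanged, and all of this holds for $T^t$ as well.

**Theorem [SW].** *A bi-parameter CZO satisfying (WC), (MC) and $T1,T^t1,T_t1,T_t^t1\in\mathrm{CMO}$ is compact on $L^2$. Conversely, compactness implies (WC), (MC) and $T1,T^t1\in\mathrm{CMO}$.*

The sufficient conditions characterize the compactness of $T$ and $T_t$ together. For $T$ alone they leave a gap at the symbols $T_t1$ and $T_t^t1$. These enter through mixed paraproducts, which Pott and Villarroya [PV] and Martikainen and Orponen [MO] identified as the obstacle to necessary and sufficient product $T1$ theorems.

### New results

A *$Q$-atom* is a function $a$ supported in $Q$ with $\int a=0$ and $\|a\|_2\le|Q|^{-1/2}$. Define
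$$\operatorname{osc}_\square(b;I\times J)=\sup\{|\langle b,u\otimes v\rangle|: u\text{ an $I$-atom},\ v\text{ a $J$-atom}\},$$
$$\mathrm{CMO}_\square=\{b\in\mathrm{BMO}:\operatorname{osc}_\square(b;R)\to0\text{ as }R\to\infty\}.$$
Thus $\operatorname{osc}_\square(b;R)$ is the normalized *operator norm* of $b$, viewed as an integral kernel acting between mean-zero functions on $J$ and on $I$. The Hilbert–Schmidt norm would give the usual rectangular oscillation.

We have $\mathrm{CMO}\subset\mathrm{CMO}_\square$, because $\operatorname{osc}_\square(b;R)\lesssim\|b\|_{\mathrm{BMO}}$ and tensor products of test functions lie in $\mathrm{CMO}_\square$. Also put
$$\tau_T(I\times J)=\frac1{|I||J|}\ \sup_{E_1,E_1'\subset I,\ \ E_2,E_2'\subset J}\big|\langle T1_{E_1\times E_2},1_{E_1'\times E_2'}\rangle\big| .$$

**Theorem 1.** *For a bi-parameter CZO $T$, the following are equivalent.*

* *(a) $T$ is compact on $L^2$.*
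* *(b) $T$ satisfies (WC) and (MC), $T1,T^t1\in\mathrm{CMO}$, and $T_t1,T_t^t1\in\mathrm{CMO}_\square$.*
* *(c) $T1,T^t1\in\mathrm{CMO}$, and $\tau_T(R)\to0$ as $R\to\infty$.*

*Moreover, whenever $\tau_T(R)\to0$, the essential norm satisfies*
$$\|T\|_e\approx\operatorname{dist}_{\mathrm{BMO}}(T1,\mathrm{CMO})+\operatorname{dist}_{\mathrm{BMO}}(T^t1,\mathrm{CMO}).$$

The main step concerns the mixed paraproduct. With the wavelets $\psi_I$ and bumps $\varphi_I$ of Section 2, and $b_{IJ}=\langle b,\psi_I\otimes\psi_J\rangle$, it is
$$P_bf=\sum_{I,J}b_{IJ}\langle f,\psi_I\otimes\varphi_J\rangle\,\varphi_I\otimes\psi_J .$$
For dyadic cubes $K,L$ put
$$\beta_b(K\times L)=(|K||L|)^{-1/2}\big\|(b_{IJ})_{I\subset K,\,J\subset L}\big\|_{\ell^2\to\ell^2},\qquad\|b\|_\square=\sup_{K,L}\beta_b(K\times L).$$

**Theorem 2.** *For $b\in\mathrm{BMO}$,*
$$\|b\|_\square\lesssim\|P_b\|_{L^2\to L^2}\lesssim\|b\|_\square^{1/24}\|b\|_{\mathrm{BMO}}^{23/24}.$$
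*The operator $P_b$ is compact if and only if $b\in\mathrm{CMO}_\square$.*

The improvement over [SW] is strict, and the standing assumption that $T_t$ is bounded cannot be dropped.

**Theorem 3.**

* *(i) There is a compact bi-parameter CZO $T$ with $T_t1\notin\mathrm{CMO}$. In particular, $T_t$ is bounded but not compact.*
* *(ii) There is an $L^2$-bounded, noncompact bi-parameter SIO $T$ with $T1=T^t1=T_t^t1=0$ that satisfies (WC), (MC), $\operatorname{osc}_\square(T_t1;R)\to0$ and $\tau_T(R)\to0$.*

The proofs do not use the theorem of [SW]. As in [J] and [SW], we split $T$ into a cancellative part, partial paraproducts and full paraproducts. The new idea is the fourth-moment estimate (3.3).

## 2. Notation and classical facts

In each factor fix a real, compactly supported, $C^1$ orthonormal wavelet basis from a multiresolution analysis. Let $\phi$ be its scaling function, with $\int\phi=1$. A wavelet index $I$ is a dyadic cube together with one of $2^n-1$ types; geometric notation refers to the cube.

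Write $\psi_I=U_I\psi$ and $\varphi_I=|I|^{-1/2}U_I\phi$. Both are supported in the concentric dilate $mI$, for a fixed integer $m$, and
$$\langle\psi_I,\varphi_{I'}\rangle=0\quad\text{if }\ell(I')\ge\ell(I).\tag{2.1}$$
If $(u_I)_{I\subset K}$ is a finitely supported unit vector in $\ell^2$, then
$$|K|^{-1/2}\textstyle\sum_Iu_I\psi_I\ \text{ is $m^{n/2}$ times an $mK$-atom.}\tag{2.2}$$
For $R=I\times J$ put $\psi_R=\psi_I\otimes\psi_J$, $\varphi_R=\varphi_I\otimes\varphi_J$ and $mR=mI\times mJ$. For dyadic rectangles, $R\to\infty$ means that $R$ leaves every finite set. Averages are written $\langle f\rangle_Q$, and $M$ is the strong maximal operator.

For one- and two-parameter sequences, the Carleson norms are
$$\|c\|_C=\sup_K\kappa_c(K),\quad\kappa_c(K)^2=\frac1{|K|}\sum_{I\subset K}|c_I|^2,\qquad\|b\|_C^2=\sup_{0<|\Omega|<\infty}\frac1{|\Omega|}\sum_{R\subset\Omega}|b_R|^2 .$$
Note that $\|b\|_\square\le\|b\|_C$. The layer-cake formula gives the Carleson embedding
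$$\sum_R|b_R|^2\inf_R(Mf)^2\le\|b\|_C^2\int(Mf)^2\lesssim\|b\|_C^2\|f\|_2^2,\tag{2.3}$$
and similarly in one parameter. Hence the paraproducts
$$\pi_cf=\sum_Ic_I\langle f,\varphi_I\rangle\psi_I,\qquad\Pi_bf=\sum_Rb_R\langle f,\varphi_R\rangle\psi_R$$
have $L^2$ norms $\lesssim\|c\|_C$ and $\lesssim\|b\|_C$.

We use the Fefferman–Stein vector-valued maximal inequality [FS], which holds for $M$ by iteration, and the following facts.

**(F1)** Wavelet coefficients identify BMO with the sequences of finite Carleson norm, with equivalent norms. CMO corresponds to the closure of the finitely supported sequences [CF, LTW].

**(F2)** If $T$ is a bi-parameter CZO, then $T1,T^t1,T_t1,T_t^t1\in\mathrm{BMO}$ [J].

**(F3)** In one parameter [MC, Chapters 7–8], $\|S1\|_{\mathrm{BMO}}\lesssim\|S\|_{\mathcal Z}$ and $\|\pi_c\|_{\mathcal Z}\lesssim\|c\|_C$. Also $\pi_c1$ has wavelet coefficients $c$, and $\pi_c^t1=0$. If $S1=S^t1=0$, then $|\langle S\psi_I,\psi_{I'}\rangle|\lesssim\|S\|_{\mathcal Z}\,\omega(I,I')$, where
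$$\omega(I,I')=\Big(\frac{\ell_{\min}}{\ell_{\max}}\Big)^{n/2+\delta/2}\Big(1+\frac{|x_I-x_{I'}|}{\ell_{\max}}\Big)^{-n-\delta/2}$$
and $\ell_{\min},\ell_{\max}$ are the smaller and larger of the two side lengths.

**(F4)** A function $h\in\mathrm{BMO}(\mathbb R^n)$ lies in $\mathrm{CMO}(\mathbb R^n)$ if and only if its $L^2$ mean oscillation $\operatorname{osc}(h;Q)$ tends to $0$ as $Q\to\infty$ [U].

## 3. The mixed paraproduct

In this section $b$ is an arbitrary sequence. For $f,g\in L^2$ put
$$f_I(y)=\int f(x,y)\psi_I(x)\,dx,\qquad g_J(x)=\int g(x,y)\psi_J(y)\,dy,$$
so that $\sum_I\|f_I\|_2^2=\|f\|_2^2$ and $\sum_J\|g_J\|_2^2=\|g\|_2^2$. When only finitely many $f_I$ and $g_J$ are nonzero, consider the forms
$$\langle P_bf,g\rangle=\sum_{I,J}b_{IJ}\langle f_I,\varphi_J\rangle\langle g_J,\varphi_I\rangle,\qquad\Lambda_b(f,g)=\sum_{I,J}b_{IJ}\langle f_I\rangle_J\langle g_J\rangle_I .$$
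Let $\|P_b\|$ and $\|\Lambda_b\|$ be their norms on $L^2\times L^2$.

**Lemma 4.** $\|b\|_\square\lesssim\|P_b\|\approx\|\Lambda_b\|$.

*Proof.* Take $f=(\sum_{I\subset K}u_I\psi_I)\otimes1_{mL}$ and $g=1_{mK}\otimes\sum_{J\subset L}v_J\psi_J$. Both forms then equal $\sum b_{IJ}u_Iv_J$, so both norms are $\gtrsim\|b\|_\square$. It remains to show that the difference of the forms has norm $\lesssim\|b\|_\square$.

Let $\theta_I=U_I(\phi-1_{Q_0})$, which has mean zero. We claim that $\sum_I|\langle h,\theta_I\rangle|^2\lesssim\|h\|_2^2$. Suppose $\ell(I')=2^{-k}\ell(I)$ with $k\ge0$. Then $\langle\theta_I,\theta_{I'}\rangle$ vanishes unless $mI$ meets $mI'$. It is always $O(2^{-kn/2})$, and it is $O(2^{-kn/2-k})$ if $mI'$ misses $\partial I$. Its absolute sums over $I$ and over $I'$ are therefore $O(2^{-kn/2})$ and $O(2^{kn/2-k})$. By Schur's test, this part of the Gram matrix has norm $O(2^{-k/2})$. Summing in $k$ proves the claim.

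The difference of the forms is
$$\sum_{I,J}\frac{b_{IJ}}{|J|^{1/2}}\langle f_I,\theta_J\rangle\langle g_J,\varphi_I\rangle+\sum_{I,J}\frac{b_{IJ}}{|I|^{1/2}}\langle f_I\rangle_J\langle g_J,\theta_I\rangle .$$
For fixed $J$, the sequence $(|J|^{-1/2}b_{IJ})_I$ has Carleson norm at most $\|b\|_\square$, since the norm of a column is at most the norm of the matrix. Cauchy–Schwarz, the claim and the one-parameter Carleson embedding bound the first sum by $C\|b\|_\square\|f\|_2\|g\|_2$. The second sum is symmetric. ∎

**Proposition 5.** $\|\Lambda_b\|\lesssim\|b\|_\square^{1/24}\|b\|_C^{23/24}$.

*Proof.* Restricting $b$ to a product of index sets increases neither norm on the right. So we may assume that $b$ is finitely supported and involves one wavelet type in each variable. By homogeneity, it suffices to prove $\|\Lambda_b\|\lesssim\varepsilon^{1/24}$ when $\|b\|_C\le1$ and $\|b\|_\square\le\varepsilon\le1$.

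For $R=I\times J$, the letters $i,j$ are defined by $\ell(I)=2^{-i}$ and $\ell(J)=2^{-j}$. For $F,G:\mathbb R^{n_1+n_2}\to\ell^2(\mathbb Z)$ put
$$\Gamma(F,G)=\sum_Rb_R|R|^{1/2}\langle F_i\rangle_R\langle G_j\rangle_R .$$
The choice
$$F_i=\sum_{\ell(I)=2^{-i}}|I|^{-1/2}1_I\otimes f_I,\qquad G_j=\sum_{\ell(J)=2^{-j}}g_J\otimes|J|^{-1/2}1_J$$
preserves $L^2$ norms and gives $\Gamma(F,G)=\Lambda_b(f,g)$. So it suffices to bound $\Gamma$.

**Step 1: a bound without smallness.** For $1\le r<\min(p,p')$ we have
$$\sum_R|b_R||R|^{1/2}s_R\lesssim\|F\|_p\|G\|_{p'},\qquad s_R=\langle|F_i|^r\rangle_R^{1/r}\langle|G_j|^r\rangle_R^{1/r}.\tag{3.1}$$
This is the standard $H^1$–BMO argument (compare [MO]). Let $\sigma=(\sum_Rs_R^21_R)^{1/2}$. Each point lies in exactly one rectangle for each pair $(i,j)$, so
$$\sigma\le\Big(\sum_i(M|F_i|^r)^{2/r}\Big)^{1/2}\Big(\sum_j(M|G_j|^r)^{2/r}\Big)^{1/2}.$$
By Hölder and Fefferman–Stein, $\|\sigma\|_1\lesssim\|F\|_p\|G\|_{p'}$.

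Let $O_k=\{\sigma>2^k\}$ and $\widetilde O_k=\{M1_{O_k}>1/2\}$, so that $|\widetilde O_k|\lesssim|O_k|$. Every $R$ with $s_R\ne0$ lies in one of the families
$$\mathcal R_k=\{R:|R\cap O_k|>|R|/2\ge|R\cap O_{k+1}|\}.$$
Members of $\mathcal R_k$ are contained in $\widetilde O_k$. Hence
$$\sum_{\mathcal R_k}|b_R|^2\lesssim|O_k|,\qquad\sum_{\mathcal R_k}|R|s_R^2\le2\int_{\widetilde O_k\setminus O_{k+1}}\sigma^2\lesssim4^k|O_k| .$$
By Cauchy–Schwarz, the left side of (3.1) is $\lesssim\sum_k2^k|O_k|\lesssim\|\sigma\|_1$.

**Step 2: a fourth-moment estimate.** Fix a set $\Omega$ of finite measure. Let $c_R=b_R$ if $R\subset\Omega$, and $c_R=0$ otherwise. Following [MO], define a matrix function $A$ by
$$A_{ij}=\sum_{\ell(I)=2^{-i},\ \ell(J)=2^{-j}}c_R|R|^{-1/2}1_R .$$
Let $\Gamma_\Omega$ be the part of $\Gamma$ with $R\subset\Omega$. Let $\mathbb E^1_i$ and $\mathbb E_j^2$ be the dyadic conditional expectations in the first and second variable. On $R$, the function $\mathbb E_i^1F_i$ depends only on $y$, and $\mathbb E_j^2G_j$ depends only on $x$. Therefore
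$$\Gamma_\Omega(F,G)=\int\sum_{i,j}A_{ij}\,(\mathbb E^1_iF_i)(\mathbb E^2_jG_j).\tag{3.2}$$
We claim that
$$\int\|A\|_{\ell^2\to\ell^2}^4\le\int\operatorname{tr}(AA^*AA^*)\lesssim\varepsilon|\Omega| .\tag{3.3}$$
The integral of the trace equals
$$\sum_{I,I',J,J'}\frac{|I\cap I'|}{|I||I'|}\frac{|J\cap J'|}{|J||J'|}\,c_{IJ}\,\overline{c_{I'J}}\,c_{I'J'}\,\overline{c_{IJ'}} .$$
Only nested pairs $I,I'$ and $J,J'$ contribute. Interchanging $I$ with $I'$, or $J$ with $J'$, conjugates the summand. So it suffices to bound four sums of the form
$$\Sigma=\sum_{I,J}\frac{c_{IJ}}{|I||J|}\sum_{I'\subset I,\ J'\subset J}\overline{c_{I'J}}\;c_{I'J'}\;\overline{c_{IJ'}},$$
where each inner inclusion may or may not be required to be strict.

If $c_{IJ}\neq0$, then every subrectangle of $I\times J$ lies in $\Omega$, so $c_{I'J'}=b_{I'J'}$ in the inner sum. That sum is then a matrix of norm at most $\varepsilon(|I||J|)^{1/2}$, paired with the vectors $(\overline{c_{I'J}})_{I'}$ and $(\overline{c_{IJ'}})_{J'}$. Cauchy–Schwarz in $(I,J)$ gives
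$$|\Sigma|\le\varepsilon\Big(\sum_R|c_R|^2\Big)^{1/2}\Big(\sum_{I,J}\ \sum_{I'\subset I,\ J'\subset J}\frac{|c_{I'J}|^2|c_{IJ'}|^2}{|I||J|}\Big)^{1/2}.$$
The first bracket is at most $|\Omega|$. For $I'\subset I$ and $J'\subset J$,
$$\frac1{|I||J|}=\int\frac{1_{I'\times J}}{|I'||J|}\cdot\frac{1_{I\times J'}}{|I||J'|}.$$
So the second bracket is at most $\int W^2$, where $W=\sum_R|c_R|^21_R/|R|$. By Cauchy–Schwarz and (2.3),
$$\int W^2=\sum_R|c_R|^2\langle W\rangle_R\lesssim|\Omega|^{1/2}\|W\|_2 .$$
Thus $\int W^2\lesssim|\Omega|$, which proves (3.3).

**Step 3: a restricted estimate.** Suppose $|F|,|G|\le1_E$ with $|E|<\infty$. We show that
$$|\Gamma(F,G)|\lesssim\varepsilon^{1/8}|E|.\tag{3.4}$$
Put $\eta=\varepsilon^{1/4}$ and $\Omega=\{M1_E>\eta\}$, so that $|\Omega|\lesssim\eta^{-2}|E|$. By (3.2), (3.3), Hölder, and Fefferman–Stein in one variable,
$$|\Gamma_\Omega(F,G)|\lesssim(\varepsilon|\Omega|)^{1/4}\|F\|_{8/3}\|G\|_{8/3}\lesssim\varepsilon^{1/4}\eta^{-1/2}|E|=\varepsilon^{1/8}|E| .$$
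If $R\not\subset\Omega$, then $\langle1_E\rangle_R\le\eta$. Hence $|\langle F_i\rangle_R|\le\eta^{1/4}\langle|F_i|^{4/3}\rangle_R^{3/4}$, and likewise for $G_j$. By (3.1) with $r=4/3$ and $p=2$, these rectangles contribute $\lesssim\eta^{1/2}|E|=\varepsilon^{1/8}|E|$.

**Step 4: conclusion.** Let $\|F\|_2,\|G\|_2\le1$. Put $E_k=\{2^k<|F|+|G|\le2^{k+1}\}$ and $e_k=4^k|E_k|$, so that $\sum_ke_k\le4$. Apply (3.4) with $E=E_k\cup E_l$. Also apply (3.1) with $r=1$, taking $p=4/3$ if $k\ge l$ and $p=4$ otherwise. Together these give
$$|\Gamma(F1_{E_k},G1_{E_l})|\lesssim\min\big(\varepsilon^{1/8}2^{|k-l|},\,2^{-|k-l|/2}\big)(e_k+e_l).$$
Since $\sum_{q\ge0}\min(\varepsilon^{1/8}2^q,2^{-q/2})\lesssim\varepsilon^{1/24}$, summing over $k,l$ finishes the proof. ∎

Lemma 4, Proposition 5 and (F1) prove the inequalities in Theorem 2.

**Corollary 6.** *If $b\in\mathrm{CMO}_\square$, then $P_b$ is compact.*

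*Proof.* By (2.2), $\beta_b(R)\lesssim\operatorname{osc}_\square(b;mR)\to0$ as $R\to\infty$. Let $b^N$ be the restriction of $b$ to $\mathcal F_N^1\times\mathcal F_N^2$, where the finite sets $\mathcal F_N^i$ increase to the full index sets.

We have $\beta_{b-b^N}\le2\beta_b$. For each fixed $R$ we also have $\beta_{b-b^N}(R)\to0$, because $\sum_{R'\subset R}|b_{R'}|^2<\infty$. Hence $\|b-b^N\|_\square\to0$, while $\|b-b^N\|_C\le\|b\|_C$. By Lemma 4 and Proposition 5, the finite rank operators $P_{b^N}$ converge to $P_b$ in norm. ∎

## 4. The testing conditions

In this section $T$ is any $L^2$-bounded bi-parameter SIO.

For $f,g\in L^2(\mathbb R^n)$, let $[f,g]\in\mathcal Z^*$ be the functional $S\mapsto\langle Sf,g\rangle$. Its norm is at most $\|f\|_2\|g\|_2$. Let $X\subset\mathcal Z^*$ be the closed span of these functionals. We write $X_1,X_2$ for the two factors.

For compactly supported $a\in L^2$ of mean zero, put $[1,a](S)=\langle S1,a\rangle$ and $[a,1](S)=\langle S^t1,a\rangle$. If $a$ is supported in $Q_0$ and $N$ is large, then
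$$\|[1,a]-[1_{NQ_0},a]\|\lesssim N^{-\delta}\|a\|_1,\qquad\|[1,a]\|\lesssim\|a\|_{3/2}.\tag{4.1}$$
The first bound follows from kernel regularity, and the second from (F3) and John–Nirenberg. The same bounds hold for $[a,1]$. In particular, after rescaling, all these functionals lie in $X$.

**Lemma 7.** *The formula*
$$\mathbf T([f_1,g_1],[f_2,g_2])=\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle$$
*defines a bounded bilinear form on $X_1\times X_2$.*

*Proof.* For $f,g\in L^2(\mathbb R^{n_1})$, define $T^{f,g}$ by $\langle T^{f,g}u,v\rangle=\langle T(f\otimes u),g\otimes v\rangle$. By density of test functions, it has kernel $\langle\mathsf K_2(\cdot,\cdot)f,g\rangle$. So $\|T^{f,g}\|_{\mathcal Z_2}\lesssim\|f\|_2\|g\|_2$.

Let $\lambda=\sum_k[f_k,g_k]$ and $\mu=\sum_l[u_l,v_l]$ be finite sums. Define $S$ by $\langle Sf,g\rangle=\mu(T^{f,g})$. Then $S$ has $L^2$ norm $\lesssim\|\mu\|$ and kernel $\mu(\mathsf K_1(x,y))$, so $\|S\|_{\mathcal Z_1}\lesssim\|\mu\|$. Therefore
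$$\Big|\sum_{k,l}\langle T(f_k\otimes u_l),g_k\otimes v_l\rangle\Big|=|\lambda(S)|\lesssim\|\lambda\|\|\mu\| .$$
This shows that $\mathbf T$ is well defined and extends by continuity. ∎

By (4.1), the usual definitions of the four symbols by cut-offs read
$$\langle T1,u\otimes v\rangle=\mathbf T([1,u],[1,v]),\qquad\langle T^t1,u\otimes v\rangle=\mathbf T([u,1],[v,1]),$$
$$\langle T_t1,u\otimes v\rangle=\mathbf T([u,1],[1,v]),\qquad\langle T^t_t1,u\otimes v\rangle=\mathbf T([1,u],[v,1]).$$

For a cube $Q$ put $\lambda_Q(S)=\lambda(U_Q^{-1}SU_Q)$. The map $\lambda\mapsto\lambda_Q$ is an isometry of $X$, strongly continuous in $Q$, and $[f,g]_Q=[U_Qf,U_Qg]$. Moreover $(\lambda_Q)_I=\lambda_{I\cdot Q}$, where $I\cdot Q=x_I+\ell(I)Q$.

Call a pair of bounded sets $\mathcal A\subset X_1$, $\mathcal B\subset X_2$ *null* if
$$\sup_{\lambda\in\mathcal A,\ \mu\in\mathcal B}|\mathbf T(\lambda_I,\mu_J)|\to0\quad\text{as }I\times J\to\infty .$$
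With one entry fixed, nullity is preserved under the following operations on the other entry:

* taking subsets, finite unions and linear combinations;
* rescaling $\mathcal A\mapsto\mathcal A_Q$ by a fixed cube, since $I\mapsto I\cdot Q$ is a homeomorphism of the space of cubes;
* uniform approximation in norm, by Lemma 7.

Let $\mathcal A^+=\{[1,a]\}$ and $\mathcal A^-=\{[a,1]\}$, where $a$ runs over the $Q_0$-atoms. Their rescalings by $Q$ are the same sets formed with $Q$-atoms. Consider the following condition.

**(V)** *Every pair whose entries are singletons, $\mathcal A^+$ or $\mathcal A^-$ is null, except possibly $(\mathcal A^+,\mathcal A^+)$ and $(\mathcal A^-,\mathcal A^-)$.*

**Lemma 8.**

* *(i) If $T$ is compact, then $\tau_T(R)\to0$.*
* *(ii) If $\tau_T(R)\to0$, then (V) holds.*
* *(iii) (V) holds if and only if (WC) and (MC) hold and $\operatorname{osc}_\square(T_t1;R)+\operatorname{osc}_\square(T_t^t1;R)\to0$.*

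*Proof.* (i) For every $h\in L^2$ we have $|R|^{-1/2}\int_R|h|\to0$ as $R\to\infty$. This is clear for bounded, compactly supported $h$, and follows in general by density. So any functions bounded in modulus by $|R|^{-1/2}1_R$ tend weakly to $0$, and their images under $T$ tend to $0$ in norm.

(ii) Let $\mathcal L=\{[f,g]:|f|,|g|\le1_{Q_0}\}$. A function with values in $[0,1]$ is an average of indicators, so $\tau_T\to0$ implies that $(\mathcal L,\mathcal L)$ is null. It suffices to approximate singletons and $\mathcal A^\pm$ uniformly by linear combinations of rescalings of $\mathcal L$.

For singletons, use the density of bounded, compactly supported functions in $L^2$. For a $Q_0$-atom $a$, write $a=a'+a''$ with
$$a''=a1_{\{|a|>N\}}-1_{Q_0}\int_{\{|a|>N\}}a .$$
Both parts have mean zero, and $\|a''\|_{3/2}\le2N^{-1/3}$, $|a'|\le N+1$, $\|a'\|_1\le3$. By (4.1),
$$\|[1,a]-[1_{NQ_0},a']\|\lesssim N^{-1/3}+N^{-\delta}.$$
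For fixed $N$, all the functionals $[1_{NQ_0},a']$ lie in one multiple of $\mathcal L_{NQ_0}$. The set $\mathcal A^-$ is treated in the same way.

(iii) The two $\operatorname{osc}_\square$ conditions say exactly that $(\mathcal A^-,\mathcal A^+)$ and $(\mathcal A^+,\mathcal A^-)$ are null.

Let $\mathcal W_r=\{[\chi,\chi_Q]:d(Q_0,Q)<r\}$. These sets are precompact in $X$, and their rescalings together span a dense subspace of $X$. So in either entry, nullity for all $\mathcal W_r$ is equivalent to nullity for all singletons. Since $d(I,I\cdot Q)=d(Q_0,Q)$, condition (WC) says that $(\mathcal W_r,\mathcal W_r)$ is null for all $r$. It is therefore equivalent to the nullity of all pairs of singletons.

For $\mu\in X_2$, define $h_\mu\in\mathrm{BMO}(\mathbb R^{n_1})$ by $\langle h_\mu,a\rangle=\mathbf T([1,a],\mu)$. Then $\|h_\mu\|_{\mathrm{BMO}}\lesssim\|\mu\|$. The pair $(\mathcal A^+,\mathcal W_r)$ is null precisely when
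$$\sup_{\mu\in\mathcal W_r}\operatorname{osc}(h_{\mu_J};I)\to0\quad\text{as }I\times J\to\infty.\tag{4.2}$$
By (F4), (4.2) for all $r$ implies the first sentence of (MC).

Conversely, assume that sentence. By density, $h_\mu\in\mathrm{CMO}(\mathbb R^{n_1})$ for all $\mu\in X_2$. For $J$ outside a large compact set, the supremum in (4.2) is small uniformly in $I$. For $J$ in that compact set, the functions $h_{\mu_J}$ form a precompact subset of $\mathrm{CMO}(\mathbb R^{n_1})$, on which the convergence in (F4) is uniform. This gives (4.2).

In the same way, the other three parts of (MC) correspond to the pairs $(\mathcal W_r,\mathcal A^+)$, $(\mathcal A^-,\mathcal W_r)$ and $(\mathcal W_r,\mathcal A^-)$. ∎

## 5. Proof of Theorem 1

**Proposition 9.** *If a bi-parameter CZO $T$ satisfies (V), then $T-\Pi_{T1}-\Pi^t_{T^t1}$ is compact.*

*Proof.* In each factor write $[\psi_I,\psi_{I'}]=\lambda^0_{II'}+\lambda^+_{II'}+\lambda^-_{II'}$, where
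$$\lambda^+_{II'}=\langle\psi_I,\varphi_{I'}\rangle[1,\psi_{I'}],\qquad\lambda^-_{II'}=\langle\varphi_I,\psi_{I'}\rangle[\psi_I,1].$$
Then $\lambda^0_{II'}(S)=\langle(S-\pi_{S1}-\pi^t_{S^t1})\psi_I,\psi_{I'}\rangle$, so (F3) gives
$$\|\lambda^0_{II'}\|\lesssim\omega(I,I').\tag{5.1}$$
We need two properties of $\omega$.

**(A)** For $s\le1$ close to $1$, the matrix $(\omega(I,I')^s)$ is bounded on $\ell^2$, by Schur's test with weights $|I|^{1/2}$. Since $\omega1_{\{\omega<\eta\}}\le\eta^{1-s}\omega^s$, the norm of $\omega1_{\{\omega<\eta\}}$ tends to $0$ as $\eta\to0$.

**(B)** For fixed $\eta>0$, the inequality $\omega(I,I')\ge\eta$ forces $I'=I\cdot Q$ with $Q$ in a finite set. For such pairs, $\lambda^0_{II'}$ is the rescaling by $I$ of one of finitely many elements of $X$.

The wavelet matrix $\langle T\psi_{I\times J},\psi_{I'\times J'}\rangle$ is the sum of the nine matrices
$$T^{\alpha\gamma}=\big(\mathbf T(\lambda^\alpha_{II'},\lambda^\gamma_{JJ'})\big),\qquad\alpha,\gamma\in\{0,+,-\}.$$
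Comparing entries gives
$$T^{++}=\Pi_{T1},\qquad T^{--}=\Pi^t_{T^t1},\qquad T^{-+}=P_{T_t1},\qquad T^{+-}=P^t_{T_t^t1}.$$
By (F2) and (V), both $T_t1$ and $T_t^t1$ lie in $\mathrm{CMO}_\square$. So $T^{-+}$ and $T^{+-}$ are compact by Corollary 6.

*The term $T^{00}$.* By Lemma 7 and (5.1), its entries are $O(\omega(I,I')\omega(J,J'))$. By (A), it is the norm limit, as $\eta\to0$, of its restrictions to the entries with $\omega(I,I'),\omega(J,J')\ge\eta$. Each restriction has boundedly many nonzero entries in every row and column. By (B) and the nullity of pairs of singletons, these entries tend to $0$ as $I\times J\to\infty$. So each restriction is compact, and so is $T^{00}$.

*The term $T^{0+}$.* Regard it as a block matrix indexed by $(I,I')$, with blocks acting on $L^2(\mathbb R^{n_2})$. The $(I,I')$ block is the paraproduct $\pi_c$ with
$$c_J=c_J^{II'}=\mathbf T(\lambda^0_{II'},[1,\psi_J]).$$
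By (2.2) and $\ell^2$ duality,
$$\kappa_{c^{II'}}(L)\lesssim\sup_{\mu\in\mathcal A^+}|\mathbf T(\lambda^0_{II'},\mu_{mL})|\lesssim\omega(I,I').\tag{5.2}$$
So the blocks have norm $O(\omega(I,I'))$. By (A), we may restrict to the blocks with $\omega(I,I')\ge\eta$. There are boundedly many of these in each row and column.

For these blocks, (5.2), (B) and (V) give $\kappa_{c^{II'}}(L)\to0$ as $I\times L\to\infty$. This has two consequences. First, the block norms tend to $0$ as $I\to\infty$. Second, for fixed $I,I'$, the finite truncations of $c^{II'}$ converge in Carleson norm: $\kappa_{c^{II'}}(L)$ is small for all but finitely many $L$, and for each remaining $L$ the tails of the sum tend to $0$. So each block is compact, and hence $T^{0+}$ is compact.

The terms $T^{0-}$, $T^{+0}$ and $T^{-0}$ are handled in the same way, after transposing or interchanging the variables. ∎

**Lemma 10.** *For $b,c\in\mathrm{BMO}$,*
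$$\|\Pi_b+\Pi_c^t\|_e\approx\operatorname{dist}(b,\mathrm{CMO})+\operatorname{dist}(c,\mathrm{CMO}).$$

*Proof.* The upper bound follows from (2.3) and (F1), since finitely supported symbols give operators of finite rank.

For the lower bound, let $\rho$ be the distance from $b$ to CMO in the norm $\|\cdot\|_C$, and suppose $\rho>0$. By (F1), deleting finitely many coefficients of $b$ leaves Carleson norm at least $\rho$. So there are pairwise disjoint finite families of indices $\mathcal R_N$ with
$$\sum_{R\in\mathcal R_N}|b_R|^2>\tfrac12\rho^2|\Omega_N|,\qquad\Omega_N=\bigcup_{R\in\mathcal R_N}R .$$
Let $\Omega_N^*=\bigcup_{R\in\mathcal R_N}3mR$. The strong maximal theorem gives $|\Omega_N^*|\lesssim|\Omega_N|$.

For $R\in\mathcal R_N$ we have $\langle\Pi_b1_{\Omega_N^*},\psi_R\rangle=b_R$, while
$$\langle\Pi_c^t1_{\Omega_N^*},\psi_R\rangle=\sum_{R'}c_{R'}\langle\psi_R,\varphi_{R'}\rangle\langle1_{\Omega_N^*},\psi_{R'}\rangle=0 .$$
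Indeed, suppose $\langle\psi_R,\varphi_{R'}\rangle\ne0$. Then $mR'$ meets $mR$, and by (2.1) both sides of $R'$ are shorter than the corresponding sides of $R$. So the mean-zero function $\psi_{R'}$ is supported in $3mR\subset\Omega_N^*$.

Let $f_N$ and $g_N$ be the $L^2$ normalizations of $1_{\Omega_N^*}$ and $\sum_{\mathcal R_N}\overline{b_R}\psi_R$. Then $|\langle(\Pi_b+\Pi_c^t)f_N,g_N\rangle|\gtrsim\rho$. The $g_N$ are orthonormal, so $\langle Bf_N,g_N\rangle\to0$ for every compact operator $B$. Hence $\|\Pi_b+\Pi_c^t\|_e\gtrsim\rho$. Transposing gives the bound for $c$. ∎

*Proof of Theorem 1.* By (F2), Proposition 9 and Lemma 10, condition (V) implies
$$\|T\|_e\approx\operatorname{dist}(T1,\mathrm{CMO})+\operatorname{dist}(T^t1,\mathrm{CMO}).\tag{5.3}$$
With Lemma 8(ii), this proves the last assertion of the theorem.

If (a) holds, Lemma 8(i) and (ii) give $\tau_T\to0$ and (V), and then (5.3) gives (c). If (c) holds, Lemma 8(ii), Lemma 8(iii) and (F2) give (b). If (b) holds, Lemma 8(iii) gives (V), and (5.3) gives (a). ∎

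## 6. Proofs of Theorems 2 and 3

**Lemma 11.** *Let $b$ be a sequence such that $T=P_b$ is bounded on $L^2$. Then $T$ is a bi-parameter SIO, $T1=T^t1=T_t^t1=0$, and $\langle T_t1,\psi_R\rangle=b_R$. Moreover $\sup_R\tau_T(R)\lesssim\|b\|_\square$. If $\|b\|_C<\infty$, then $T$ is a bi-parameter CZO.*

*Proof.* By Lemma 4, $\|b\|_\square<\infty$. Let $b_I$ denote the row $(b_{IJ})_J$. By (F3), $\|\pi_{b_I}\|_{\mathcal Z_2}\lesssim|I|^{1/2}\|b\|_\square$. The kernel of $T$ in the first variable is
$$\mathsf K_1(x,y)=\sum_I\varphi_I(x)\psi_I(y)\,\pi_{b_I}.$$
Only scales $\ell\gtrsim|x-y|$ contribute. Each gives boundedly many terms, of size $O(\ell^{-n_1})$ and with gradient $O(\ell^{-n_1-1})$. Summing over scales gives the Calderón–Zygmund estimates. The second variable is symmetric.

Next,
$$\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle=\langle\pi_e^tf_1,g_1\rangle,\qquad e_I=\langle\pi_{b_I}f_2,g_2\rangle.\tag{6.1}$$
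For a finitely supported unit vector $(u_I)_{I\subset K}$, the sequence $|K|^{-1/2}\sum_Iu_Ib_I$ has Carleson norm at most $\|b\|_\square$. By duality, $\|e\|_C\lesssim\|b\|_\square\|f_2\|_2\|g_2\|_2$. With (6.1), this gives the bound for $\tau_T$.

Since $\pi_e^t1=0$, (6.1) also gives $\mathbf T([1,u],\cdot)=0$. Symmetrically, $\mathbf T(\cdot,[v,1])=0$. So the three stated symbols vanish. Finally, $T_t=\Pi_b$, which gives the remaining claims. ∎

*End of the proof of Theorem 2.* Only the necessity of $b\in\mathrm{CMO}_\square$ remains. If $b\in\mathrm{BMO}$ and $P_b$ is compact, then by Lemma 11 $P_b$ is a compact bi-parameter CZO with $(P_b)_t1=b$. Theorem 1 gives $b\in\mathrm{CMO}_\square$. ∎

*Proof of Theorem 3.* Use one wavelet type in each variable. Choose integer translates $R_k$, $k\ge1$, of $Q_0\times Q_0$ such that the sets $mR_k$ are disjoint. Let $b^k$ be a finite sequence supported on subrectangles of $R_k$, and let $b=\sum_kb^k$. Then $P_b$ is the orthogonal direct sum of the finite rank operators $P_{b^k}$. It is bounded if and only if $\sup_k\|P_{b^k}\|<\infty$, and compact if and only if $\|P_{b^k}\|\to0$.

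**(i)** We use normalized finite pieces of the identity-matrix example of [MO]. For $I\times J\subset R_k$ with $\ell(I)=\ell(J)=2^{-i}$ and $0\le i<k$, put
$$b^k_{IJ}=k^{-1/2}|I|^{1/2}|J|^{1/2}.$$
All other coefficients are zero. On $R_k$, the matrix $A$ of (3.2) is $k^{-1/2}$ times the $k\times k$ identity, and it vanishes elsewhere. So $\|P_{b^k}\|\lesssim\|\Lambda_{b^k}\|\le k^{-1/2}$, and $T=P_b$ is compact.

We also have
$$\sum_R|b_R|^2\frac{1_R}{|R|}=\sum_k1_{R_k}\le1 .$$
Hence $\|b\|_C\le1$, and by Lemma 11 $T$ is a bi-parameter CZO with $T_t1=b$. But $\sum_{R\subset R_k}|b_R|^2=|R_k|$ for every $k$, so $b\notin\mathrm{CMO}$ by (F1). By Lemma 10, $T_t=\Pi_b$ is not compact.

**(ii)** We adapt the counterexample of Nazarov, Treil and Volberg [NTV] to the infinite-dimensional Carleson embedding theorem. On $Q_0\subset\mathbb R^{n_2}$ let $r_i(y)=(-1)^{\lfloor2^{i+1}y_1\rfloor}$. For $I\times J\subset Q_0\times Q_0$ with $\ell(I)=2^{-i}$, $\ell(J)=2^{-j}$ and $0\le i<j\le N$, put
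$$a^N_{IJ}=|I|^{1/2}|J|^{1/2}\,\frac{r_i(J)}{j-i},$$
where $r_i(J)$ is the constant value of $r_i$ on $J$. All other coefficients are zero.

Take $f_I=|I|^{1/2}r_i1_{Q_0}$ for $I\subset Q_0$ and $0\le i<N$. Take $g_J=|J|^{1/2}1_{Q_0}$ for $J\subset Q_0$ and $1\le j\le N$. Then $\|f\|_2^2=\|g\|_2^2=N$, and
$$\Lambda_{a^N}(f,g)=\sum_{0\le i<j\le N}\frac1{j-i}\gtrsim N\log N .$$
By Lemma 4, $\|P_{a^N}\|\gtrsim\log N$.

We claim that $\|a^N\|_\square\le\pi$. It suffices to consider $K\times L\subset Q_0\times Q_0$. Let $\ell(L)=2^{-q}$ and let $(u_I)_{I\subset K}$ be a unit vector. Put
$$w_i=|K|^{-1/2}\sum_{I\subset K,\ \ell(I)=2^{-i}}|I|^{1/2}u_I,$$
so that $\sum_i|w_i|^2\le1$. On $L$, the functions $r_i$ with $i<q$ are constant. Those with $i\ge q$ have mean zero and are orthonormal for normalized measure. Therefore
$$\frac1{|K||L|}\sum_{J\subset L}\Big|\sum_{I\subset K}a^N_{IJ}u_I\Big|^2=\sum_{j=q}^N\Bigg(\Big|\sum_{i<q}\frac{w_ir_i(L)}{j-i}\Big|^2+\sum_{q\le i<j}\frac{|w_i|^2}{(j-i)^2}\Bigg)\le\pi^2,$$
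by Hilbert's inequality and $\sum_{s\ge1}s^{-2}\le\pi^2$. This proves the claim.

Let $b^k$ be the translate to $R_k$ of $a^{N_k}/\|P_{a^{N_k}}\|$, with $N_k$ so large that $\|b^k\|_\square\le2^{-k}$. Then $\|P_{b^k}\|=1$ for all $k$, so $T=P_b$ is bounded and not compact. By Lemma 11, $T$ is a bi-parameter SIO with $T1=T^t1=T_t^t1=0$, and for every $k$
$$\tau_T(R)\le\tau_{P_{b^1+\dots+b^k}}(R)+C2^{-k}.$$
The first term on the right tends to $0$ as $R\to\infty$, by Lemma 8(i). Hence $\tau_T(R)\to0$. Lemma 8(ii) and (iii) give the remaining assertions. ∎

We have not optimized the exponent $1/24$ in Theorem 2. The sequences $a^N$ show that it cannot be raised to $1$.
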